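\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\eps}{\epsilon}
\newcommand{\Hb}{\mathcal H(b)}
\newcommand{\dd}{\partial\bar\partial}

\begin{document}

\title[Compact composition operators on model spaces]{Compact composition operators on model spaces: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 47B33; Secondary 30H10, 30J05, 46E22.}
\keywords{Composition operator, model space, Nevanlinna counting function, de Branges--Rovnyak space}

\begin{abstract}
Let $\vf$ be a holomorphic self-map of the unit disk and $K_\vt$ the model space of an inner function $\vt$. Lyubarskii and Malinnikova characterized the compactness of $C_\vf:K_\vt\to H^2$ through $\vt$ and the Nevanlinna counting function of $\vf$. We give a short proof of their theorem, based on Green's formula and the Cauchy--Schwarz inequality. It does not use the weighted inequality of Axler--Chang--Sarason and Cohn, estimates for derivatives of reproducing kernels, or the sub-mean value property of the counting function. The same proof gives the criterion for all de Branges--Rovnyak spaces.
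\end{abstract}

\maketitle

\section{Introduction}

Let $H^2$ be the Hardy space of the unit disk $\DD$, with norm $\|\cdot\|$. We write $m$ and $A$ for the normalized Lebesgue measures on the unit circle $\TT$ and on $\DD$. Every holomorphic map $\vf:\DD\to\DD$ induces a bounded operator
\[
C_\vf f=f\circ\vf
\]
on $H^2$. By a theorem of J.~Shapiro \cite{S}, this operator is compact exactly when the Nevanlinna counting function
\[
N_\vf(w)=\sum_{\vf(z)=w}\log\frac1{|z|},\qquad w\ne\vf(0),
\]
in which roots are counted with multiplicity, is $o(1-|w|)$ as $|w|\to1$.

We need three classical tools of this theory, see \cite{S}. The first is Littlewood's inequality
\begin{equation}\label{littlewood}
N_\vf(w)\le\log\left|\frac{1-\bar w\vf(0)}{w-\vf(0)}\right|,
\end{equation}
which shows that $N_\vf$ is integrable and tends to zero at $\TT$. The second is the Littlewood--Paley inequality
\begin{equation}\label{LP}
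\int_\DD|f'(w)|^2(1-|w|^2)\,dA(w)\le\|f\|^2,\qquad f\in H^2,
\end{equation}
which can be read off from the Taylor series. The third is Stanton's formula \cite{ESS}, in the following form: for complex-valued $U\in C^2(\DD)$ and $0<r<1$,
\begin{equation}\label{stanton}
\left|\int_\TT U(\vf(r\xi))\,dm(\xi)\right|\le|U(\vf(0))|+2\int_\DD|\dd U|\,N_\vf\,dA.
\end{equation}
Indeed, by Green's formula the integral on the left equals
\[
U(\vf(0))+2\int_{|z|<r}(\dd U)(\vf(z))\,|\vf'(z)|^2\log\frac r{|z|}\,dA(z),
\]
and it remains to take absolute values and substitute $w=\vf(z)$.

For an inner function $\vt:\DD\to\DD$ put $K_\vt=H^2\ominus\vt H^2$. Yu.~Lyubarskii and E.~Malinnikova \cite{LM} found the analog of Shapiro's theorem for the restriction of $C_\vf$ to $K_\vt$; it is Theorem \ref{th:1} below. Their proof of sufficiency rests on the inequality
\begin{equation}\label{cohn}
\int_\DD|f'(w)|^2\frac{1-|w|}{(1-|\vt(w)|)^p}\,dA(w)\le C\|f\|^2,\qquad f\in K_\vt,
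\end{equation}
valid for some $p>0$. It lies considerably deeper than \eqref{LP}, and is quoted from W.~Cohn \cite{C2} and S.~Axler, S.-Y.~A.~Chang and D.~Sarason \cite{ACS}. Their proof of necessity combines lower bounds for derivatives of reproducing kernels on hyperbolic disks with the sub-mean value property of $N_\vf$. E.~Doubtsov's extensions to the ball and the polydisk \cite{D1,D2} follow the same scheme. So does the work on de Branges--Rovnyak spaces \cite{FKM,DV}, where a Bernstein-type inequality takes the place of \eqref{cohn}.

In this note we prove the theorem without any of these ingredients. For $f\in K_\vt$ the function $g=\vt\bar f$ belongs to $H^2$, and $|f|^2=fg/\vt$ on $\TT$. This equality remains approximately true inside the disk wherever $|\vt|$ is close to $1$. On that set we replace $|f|^2$ by the holomorphic function $fg/\vt$, which contributes nothing to the area integral in \eqref{stanton}. On the rest of the disk \eqref{LP} is enough. Necessity is obtained by factoring out a Blaschke product.

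\section{Nevanlinna counting function}

We begin with two pointwise estimates, one for each implication. Let $P_w$ be the Poisson kernel at $w\in\DD$. With $f\in K_\vt$ we associate the functions
\[
g=\vt\bar f\ \text{ on }\TT,\qquad h(w)=\int_\TT|f|^2P_w\,dm,\quad w\in\DD.
\]
Since $f\perp\vt z^k$ for all $k\ge0$, we have $g\in H^2$, and we extend $g$ holomorphically to $\DD$. The map $f\mapsto g$ is a conjugate-linear isometry.

\begin{lemma}\label{l1}
For every $f\in K_\vt$,
\[
\bigl|fg-\vt|f|^2\bigr|\le(1-|\vt|^2)^{1/2}\,h\quad\text{in }\DD.
\]
\end{lemma}

\begin{proof}
The Poisson formula gives
\begin{gather*}
g(w)-\vt(w)\overline{f(w)}=\int_\TT(\vt-\vt(w))\bar f\,P_w\,dm,\\
\int_\TT|\vt-\vt(w)|^2P_w\,dm=1-|\vt(w)|^2.
\end{gather*}
By the Cauchy--Schwarz inequality, $|g-\vt\bar f|^2\le(1-|\vt|^2)h$ and $|f|^2\le h$ in $\DD$. Multiply these two estimates.
\end{proof}

\begin{lemma}\label{l2}
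For every $f\in H^2$ and $w\in\DD\setminus\{\vf(0)\}$,
\[
2N_\vf(w)\,|f(w)-f(\vf(0))|^2\le\|C_\vf f\|^2.
\]
\end{lemma}

\begin{proof}
Let $B$ be the Blaschke product formed from the zeros of $\vf-w$, so that $|B(0)|=e^{-N_\vf(w)}$. It divides the function $F=f\circ\vf-f(w)\in H^2$, whence $e^{N_\vf(w)}|F(0)|\le\|F/B\|=\|F\|$. As $2t\le e^{2t}-1$, we get
\[
2N_\vf(w)|F(0)|^2\le\|F\|^2-|F(0)|^2=\|C_\vf f\|^2-|f(\vf(0))|^2.\qedhere
\]
\end{proof}

\begin{theorem}[Lyubarskii--Malinnikova]\label{th:1}
For any holomorphic $\vf:\DD\to\DD$ and any inner function $\vt$, the two conditions below are equivalent.\\
(C) The operator $C_\vf:K_\vt\to H^2$ is compact.\\
(N) As $|w|\to1$,
\[
N_\vf(w)\frac{1-|\vt(w)|^2}{1-|w|^2}\to0.
\]
\end{theorem}

\begin{proof}[Proof (N) $\Rightarrow$ (C)]
Fix $\eps>0$ and choose $a\in(0,1)$ with $(1-a^2)^{1/2}\le\eps a$. Take a smooth function $\chi:\DD\to[0,1]$ with compact support, equal to $1$ for $|\lambda|\le a$, and put $\psi(\lambda)=(1-\chi(\lambda))/\lambda$, $\psi(0)=0$. Then $\psi$ is smooth, vanishes for $|\lambda|\le a$, is bounded by $1/a$, and is holomorphic off the support of $\chi$. For $f\in K_\vt$ with $\|f\|\le1$ define
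\[
U=\chi(\vt)\,|f|^2+\psi(\vt)\,fg.
\]
We have $U-|f|^2=\psi(\vt)(fg-\vt|f|^2)$, so by Lemma \ref{l1}
\begin{equation}\label{close}
\bigl|U-|f|^2\bigr|\le\eps h\quad\text{in }\DD.
\end{equation}

By the product rule,
\begin{align*}
\dd U={}&\chi\,|f'|^2+2\operatorname{Re}\bigl((\partial\chi)\,\vt'f\,\overline{f'}\bigr)+(\dd\chi)\,|\vt'f|^2\\
&+(\bar\partial\psi)\,\overline{\vt'}\,(f'g+fg')+(\dd\psi)\,|\vt'|^2fg,
\end{align*}
where $\chi$, $\partial\chi$, $\dd\chi$, $\bar\partial\psi$, $\dd\psi$ are evaluated at $\vt$. All five of these coefficients have compact support in $\DD$. Hence, with a constant $M$ depending only on $\chi$,
\begin{equation}\label{laplace}
|\dd U|\le M(1-|\vt|^2)E,\qquad E:=|f'|^2+|g'|^2+|\vt'f|^2+|\vt'g|^2.
\end{equation}
Moreover $|\vt'f|^2\le2|(\vt f)'|^2+2|f'|^2$, and similarly for $g$. Applying \eqref{LP} to $f$, $g$, $\vt f$ and $\vt g$, we obtain
\begin{equation}\label{energy}
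\int_\DD E(w)(1-|w|^2)\,dA(w)\le10.
\end{equation}

Now compose \eqref{close} with $\vf$ and average over the circle $|z|=r$. The harmonic function $h\circ\vf$ has mean $h(\vf(0))\le2/(1-|\vf(0)|)$, and the mean of $U\circ\vf$ is estimated by \eqref{stanton} and \eqref{laplace}. Letting $r\to1$ gives
\begin{equation}\label{main}
\|C_\vf f\|^2\le\frac{2\eps}{1-|\vf(0)|}+|U(\vf(0))|+2M\int_\DD(1-|\vt|^2)E\,N_\vf\,dA.
\end{equation}
By \eqref{energy}, for every $R\in(0,1)$ the last integral is at most
\[
\max_{|w|\le R}E(w)\int_\DD N_\vf\,dA+10\sup_{|w|>R}N_\vf(w)\frac{1-|\vt(w)|^2}{1-|w|^2}.
\]

Let $f_n\to0$ weakly in $K_\vt$, $\|f_n\|\le1$, and let $g_n$, $U_n$, $E_n$ correspond to $f_n$. Then $g_n\to0$ weakly as well, so $U_n$ and $E_n$ tend to zero uniformly on compact subsets of $\DD$. We apply \eqref{main} to $f_n$, let $n\to\infty$, and then let $R\to1$ using (N). The result is
\[
\limsup_{n\to\infty}\|C_\vf f_n\|^2\le\frac{2\eps}{1-|\vf(0)|}.
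\]
Since $\eps$ was arbitrary, $\|C_\vf f_n\|\to0$, and (C) follows.
\end{proof}

\begin{proof}[Proof (C) $\Rightarrow$ (N)]
We test on the reproducing kernels of $K_\vt$,
\[
\kappa_w(\zeta)=\frac{1-\overline{\vt(w)}\vt(\zeta)}{1-\bar w\zeta},\qquad
\|\kappa_w\|^2=\kappa_w(w)=\frac{1-|\vt(w)|^2}{1-|w|^2}.
\]
If (N) fails, then $N_\vf(w_n)\|\kappa_{w_n}\|^2\ge c>0$ along a sequence with $|w_n|\to1$, and \eqref{littlewood} forces $\|\kappa_{w_n}\|\to\infty$. Since $|\kappa_w(\zeta)|\le2/(1-|\zeta|)$, the unit vectors $f_n=\kappa_{w_n}/\|\kappa_{w_n}\|$ tend to zero pointwise, hence weakly. But $f_n(w_n)=\|\kappa_{w_n}\|$, so Lemma \ref{l2} gives
\[
\|C_\vf f_n\|^2\ge2N_\vf(w_n)\bigl|\,\|\kappa_{w_n}\|-f_n(\vf(0))\bigr|^2\ge c
\]
for all large $n$. Thus (C) fails.
\end{proof}

\section{De Branges--Rovnyak spaces}

The proof of Theorem \ref{th:1} is complete. We add that it extends to functions that are not inner. For a holomorphic $b:\DD\to\DD$, the de Branges--Rovnyak space $\Hb$ is the Hilbert space with reproducing kernel
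\[
\kappa_w=(1-\overline{b(w)}\,b)\,k_w,\qquad k_w(\zeta)=\frac1{1-\bar w\zeta}.
\]
We denote its norm by $\|\cdot\|_b$. E.~Fricain, M.~Karaki and J.~Mashreghi \cite{FKM} showed that (N), with $b$ in place of $\vt$, is necessary for the compactness of $C_\vf:\Hb\to H^2$ and that a stronger condition is sufficient. The same gap appears in the version for the ball \cite{DV}. In fact (N) itself is sufficient.

\begin{theorem}\label{th:2}
Let $\vf,b:\DD\to\DD$ be holomorphic. Then $C_\vf:\Hb\to H^2$ is compact if and only if
\[
N_\vf(w)\frac{1-|b(w)|^2}{1-|w|^2}\to0\quad\text{as }|w|\to1.
\]
\end{theorem}

\begin{proof}
Only the definitions of $g$ and $h$ have to be changed. Put $\Delta=(1-|b|^2)^{1/2}$ on $\TT$. A finite sum $f=\sum c_j\kappa_{w_j}$ can be written as $f=u-bv$, where $u=\sum c_jk_{w_j}$, and $v=\sum c_j\overline{b(w_j)}k_{w_j}$ is the orthogonal projection of $\bar bu$ onto $H^2$. Set $f^*=\Delta v$. Since $\langle bv,u\rangle=\|v\|^2$, we have $\|f\|_b^2=\langle f,u\rangle=\|u\|^2-\|v\|^2$ and $\|f\|^2=\|u\|^2-2\|v\|^2+\|bv\|^2$. Also $\bar bf-\Delta f^*=\bar bu-v\perp H^2$. Therefore
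\begin{equation}\label{pair}
\|f\|_b^2=\int_\TT(|f|^2+|f^*|^2)\,dm,\qquad g:=b\bar f-\Delta\overline{f^*}\in H^2.
\end{equation}
By the first identity, $f\mapsto f^*$ is a well-defined linear contraction into $L^2(\TT)$. It extends by continuity to all of $\Hb$, and so does \eqref{pair}. As $|g|^2\le|f|^2+|f^*|^2$ on $\TT$, the map $f\mapsto g$ is a conjugate-linear contraction from $\Hb$ to $H^2$.

Let $h$ be the Poisson integral of $|f|^2+|f^*|^2$, so that $h(0)=\|f\|_b^2$. Then
\begin{gather*}
g(w)-b(w)\overline{f(w)}=\int_\TT\bigl((b-b(w))\bar f-\Delta\overline{f^*}\bigr)P_w\,dm,\\
\int_\TT\bigl(|b-b(w)|^2+\Delta^2\bigr)P_w\,dm=1-|b(w)|^2,
\end{gather*}
and the Cauchy--Schwarz inequality again gives Lemma \ref{l1}, with $b$ in place of $\vt$. Both parts of the proof of Theorem \ref{th:1} now apply as written, with the unit ball, the norms of the kernels, and the weak convergence of $f_n$ all taken in $\Hb$.
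\end{proof}

\section{Concluding remarks}

{\em Sources of the argument.} The function $\overline{g/\vt}$ is the pseudocontinuation of $f$, reflected back into the disk. Its use on sets where $|\vt|$ is bounded below is familiar from the embedding theorems of Cohn \cite{C} and of A.~Volberg and S.~Treil \cite{VT}. The estimate behind Lemma \ref{l1} is the usual bound for the failure of the Poisson integral to be multiplicative, as in the theory of Douglas algebras \cite[Ch.~IX]{G}. Lemma \ref{l2} adapts the standard proof of \eqref{littlewood}; similar bounds of counting functions by $H^2$ norms are used for composition operators on BMOA, see \cite{L}. The splitting at $|w|=R$ and the testing on normalized kernels come from \cite{S,LM}. The step that appears to be new is the application of Stanton's formula to the glued function $U$ rather than to $|f|^2$, which makes \eqref{cohn} unnecessary.

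\medskip

{\em Aleksandrov--Clark measures.} In \cite[Section 3]{LM} Theorem \ref{th:1} is used to describe compactness for one-component $\vt$ through the Aleksandrov--Clark measures of $\vf$. Inequality \eqref{cohn} enters that deduction only through Theorem \ref{th:1}, so it is no longer needed there either.

\end{document}
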